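\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{df}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title[Torsion of curves induced by Diophantine triples]{POINTS OF ORDER THREE ON ELLIPTIC CURVES INDUCED BY DIOPHANTINE TRIPLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if the elliptic curve induced by a Diophantine triple $a<b<c$ has torsion group $\Z/2\Z\times\Z/6\Z$, then $c\ll a^{18}$ with an effective absolute constant. Hence every positive integer belongs to only finitely many such triples. We also give two explicit criteria which exclude this torsion group. Whether it occurs at all remains open.
\end{abstract}

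\maketitle

\section{Introduction}

\begin{df}
A set $\{a,b,c\}$ of positive integers, $a<b<c$, is a Diophantine triple if $ab+1=r^2$, $ac+1=s^2$ and $bc+1=t^2$ for some positive integers $r,s,t$. The elliptic curve induced by the triple is
$$E:\quad y^2=(ax+1)(bx+1)(cx+1).$$
\end{df}

Every extension of the triple to a quadruple gives an integer point on $E$, which is the reason for studying the group $E(\Q)$. By the work of Dujella \cite{duje} from 2001 and of Dujella and Miki\'c \cite{dm}, its torsion subgroup is
$$\Z/2\Z\times\Z/2\Z\qquad\text{or}\qquad \Z/2\Z\times\Z/6\Z.$$
No triple with the second group is known, and it is an open problem whether one exists, i.e.\ whether $E$ can have a rational point of order $3$. For triples of rational numbers this group does occur, and it was used in \cite{dkms} to construct infinitely many rational Diophantine sextuples.

So far the point of order $3$ has been excluded for special triples. Miki\'c found parity restrictions in his thesis (see the account in \cite{adzaga}). In \cite{mikic} he considered the triples $\{k-1,k+1,c_l\}$, where $c_l$ is the $l$-th extension of the pair, and settled the cases $l=3,4$ and $l\equiv1,2\pmod 4$. Recently Ad\v zaga \cite{adzaga} settled all regular triples, i.e.\ those with $c=a+b+2r$. More about induced curves can be found in the book \cite{knjiga}.

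We start from the descent which takes every triple to a regular one, as used by He, Togb\'e and Ziegler \cite{htz}. It shows that $r$, $s$ and $t$ are pairwise coprime. If $E$ has a point of order $3$, this forces one of the known rational points of $E$ to lift to the $3$-isogenous curve. From the coordinates of the lift we construct non-zero integers which would be smaller than $1$ in absolute value if the elements of the triple were far apart. This last step is in the spirit of Runge's method \cite{runge}. The idea of applying that method on an unramified covering appears in the work of Levin \cite{levin}.

We prove the following bound, which holds for triples of every shape.

\begin{theorem}\label{main}
There is an effectively computable absolute constant $\kappa$ such that, if the curve induced by a Diophantine triple $a<b<c$ has a rational point of order $3$, then
$$b<\kappa a^{10}\qquad\text{and}\qquad c<\kappa a^{18}.$$
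In particular, the torsion group is $\Z/2\Z\times\Z/2\Z$ for all but finitely many of the triples which contain a given positive integer, and the exceptions can be effectively determined.
\end{theorem}

We also obtain two explicit criteria.

\begin{theorem}\label{largec}
If $a<b<c$ is a Diophantine triple with $c\geq a^{2/3}b^{7/3}/290$, then $E(\Q)_{\rm tors}\cong\Z/2\Z\times\Z/2\Z$.
\end{theorem}

\begin{theorem}\label{gcdcrit}
Let $a<b<c$ be a Diophantine triple. If the numbers $c-a-b$, $c+a-b$ and $c+b-a$ become pairwise coprime after division by their greatest common divisor, then $E(\Q)_{\rm tors}\cong\Z/2\Z\times\Z/2\Z$.
\end{theorem}

Theorem \ref{largec} settles the triples $\{k-1,k+1,c_l\}$ for all $l$, as well as all extensions of many other pairs (Corollary \ref{pairs}).

These results do not solve the whole problem. It remains open for the non-regular triples which satisfy the bounds of Theorem \ref{main} and to which neither criterion applies, and we do not prove that only finitely many of those have a point of order $3$.

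\section{Known results about triples and their curves}

For a Diophantine triple $a<b<c$ we put
$$d=a+b+c+2abc-2rst,\qquad \alpha=rs-at,\qquad \beta=rt-bs.$$
The number $d$ is usually denoted by $d_-$. The first lemma is classical (see \cite{ahs}, \cite{jones}, \cite{htz}), and we recall its short proof.

\begin{lemma}\label{classical}
We have $\alpha,\beta>0$, $0\leq d<c$, $ad+1=\alpha^2$ and $bd+1=\beta^2$. If $d=0$, then the triple is regular. If $d>0$, then $\{a,b,d\}$ is a Diophantine triple and $c>4abd$.
\end{lemma}
\begin{proof}
The two equalities follow by expanding, and $bd+1\geq0$ gives $d\geq0$. Since
\begin{equation}\label{alpha}
\alpha(rs+at)=ac+ab+1-a^2,\qquad \beta(rt+bs)=bc+ab+1-b^2,
\end{equation}
we have $\alpha,\beta>0$. The inequality $d<c$ says that $2abc+a+b<2rst$, which is seen by squaring. From $r^2-ab=1$ we get $s=r\alpha+a\beta$, and squaring this gives
$$c=a+b+d+2abd+2r\alpha\beta.$$
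For $d=0$ this is $c=a+b+2r$. For $d>0$ we use $r\alpha\beta>abd$, and note that $d\neq a,b$ because $a^2+1$ and $b^2+1$ are not squares.
\end{proof}

\begin{lemma}[\cite{duje}, \cite{dm}]\label{twogroups}
If $E$ has no rational point of order $3$, then $E(\Q)_{\rm tors}\cong\Z/2\Z\times\Z/2\Z$.
\end{lemma}

We will also need three standard facts about elliptic curves.

\begin{lemma}[{\cite[Chapters IV and V]{knapp}}]\label{standard}
Let $e_1,e_2,e_3$ be distinct integers and let $T=(x,y)$ be a rational point on the curve $y^2=(x+e_1)(x+e_2)(x+e_3)$. If $T$ has finite order, then $x,y\in\Z$. If $T$ is twice a rational point, then all $x+e_i$ are squares.
\end{lemma}

\begin{lemma}[{\cite[Section 8.4]{cohen}}]\label{hom}
Let an elliptic curve be given by $y^2=(x-\mu)^3+\ell(x)^2$, where $\mu\in\Q$ and $\ell\in\Q[x]$ is linear. There is a homomorphism from its group of rational points to $\Q^*/\Q^{*3}$ which sends every point $(x,y)$ with $x\neq\mu$ to the class of $y-\ell(x)$.
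\end{lemma}

The map $(x,y)\mapsto(abcx-1,abcy)$ is an isomorphism from $E$ to the curve
\begin{equation}\label{model}
\mathcal E:\quad y^2=(x+r^2)(x+s^2)(x+t^2),
\end{equation}
and from now on we work with this model.

\section{Descent on Diophantine triples}

The step from $\{a,b,c\}$ to $\{a,b,d\}$ replaces $r,s,t$ with $r,\alpha,\beta$. A prime which divides two of the three square roots survives this step, and it cannot survive to the end of the descent.

\begin{proposition}\label{coprime}
For every Diophantine triple, the numbers $r$, $s$ and $t$ are pairwise coprime.
\end{proposition}
\begin{proof}
Take a counterexample with the least sum $a+b+c$, and a prime $p$ which divides two of $r,s,t$. If $p$ divides $r$ and $s$, then it divides $\beta$. If it divides $r$ and $t$, then it divides $\alpha$. If it divides $s$ and $t$, then it divides both $\alpha$ and $\beta$. So $p$ divides two of $r,\alpha,\beta$. For $d=0$ this is impossible, since $\alpha=\beta=1$. For $d>0$, Lemma \ref{classical} shows that $\{a,b,d\}$ is a counterexample with a smaller sum.
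\end{proof}

\section{System of equations given by a point of order three}\label{system}

In this section $r<s<t$ are arbitrary pairwise coprime positive integers. We assume that the curve (\ref{model}) has a rational point $T$ of order $3$, which we choose with a positive second coordinate.

Since $T=2(-T)$, Lemma \ref{standard} shows that $T=(\mu,XYZ)$, where $\mu\in\Z$ and $X<Y<Z$ are positive integers such that
\begin{equation}\label{XYZ}
X^2=\mu+r^2,\qquad Y^2=\mu+s^2,\qquad Z^2=\mu+t^2.
\end{equation}
Let $y=\ell(x)=\lambda(x-\mu)+XYZ$ be the tangent at $T$. As $T$ is an inflection point, we have
\begin{equation}\label{flex}
(x+r^2)(x+s^2)(x+t^2)=(x-\mu)^3+\ell(x)^2.
\end{equation}
We also put
$$U=Y-X,\qquad V=Z-X,\qquad \rho=U/X.$$
The next lemma is a form of Ono's parametrization \cite{ono}.

\begin{lemma}\label{param}
We have
\begin{equation}\label{cubic}
z^3+\lambda z^2-XYZ=(z-X)(z+Y)(z+Z).
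\end{equation}
Moreover, $\lambda=U+V+X$, $UV=X^2$, $0<\rho<1$ and
\begin{equation}\label{differences}
s^2-r^2=\rho(2+\rho)X^2,\qquad t^2-r^2=(1+2\rho)\rho^{-2}X^2.
\end{equation}
\end{lemma}
\begin{proof}
Denote the left hand side of (\ref{cubic}) by $p(z)$. For $x=\mu-z^2$, equation (\ref{flex}) becomes
$$(X^2-z^2)(Y^2-z^2)(Z^2-z^2)=p(z)p(-z),$$
so the roots of $p$ are $\pm X,\pm Y,\pm Z$ for some choice of signs. Their product is positive and the sum of their reciprocals is $0$. Hence exactly one root is positive, and it is the one with the least absolute value. This proves (\ref{cubic}). Comparing coefficients we get $\lambda=Y+Z-X$ and $YZ=X(Y+Z)$, i.e.\ $UV=X^2$. Since $U<V$, we have $\rho<1$. Finally, $Y=(1+\rho)X$ and $Z=(1+1/\rho)X$ give (\ref{differences}).
\end{proof}

\begin{lemma}\label{parity}
The numbers $X,Y,Z$ are divisible by $4$, and $\mu\equiv-1\pmod 8$.
\end{lemma}
\begin{proof}
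By Lemma \ref{param} we have $X^2+Y^2+Z^2=\lambda^2$, so at most one of $X,Y,Z$ is odd. At most one of $r,s,t$ is even. So one of the equations (\ref{XYZ}) expresses $\mu$ as an even square minus an odd square, and $\mu\equiv3\pmod4$. Now (\ref{XYZ}) shows that $X,Y,Z$ are all even and $r,s,t$ are all odd. Then $X^2\equiv Y^2\equiv Z^2\equiv\mu+1\pmod 8$, so $X/2$, $Y/2$ and $Z/2$ have the same parity. The sum of their squares is a square, hence they are even.
\end{proof}

The following lemma is where coprimality is essential. It says that the point $(0,rst)$ lies in the kernel of the homomorphism from Lemma \ref{hom}.

\begin{lemma}\label{cubes}
The integers $\ell(0)+rst$ and $\ell(0)-rst$ are non-zero cubes.
\end{lemma}
\begin{proof}
By (\ref{flex}) their product is $\mu^3$, which is odd. A common prime factor $p$ would therefore divide both $\mu$ and $\ell(0)$. Then (\ref{flex}) would give
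$$(x+r^2)(x+s^2)(x+t^2)\equiv x^2(x+\lambda^2)\pmod p,$$
and $p$ would divide two of $r,s,t$. So the two integers are coprime, and each of them is a cube.
\end{proof}

\begin{lemma}\label{lift}
Let $(x_0,y_0)$ be an integer point on $\mathcal E$ with $x_0>-r^2$, such that $\ell(x_0)+y_0=m^3$ and $\ell(x_0)-y_0=n^3$ for some $m,n\in\Z$. Put
$$\sigma=m+n,\quad K=2\lambda-3\sigma,\quad G=\sigma-2X,\quad G_1=\sigma+2Y,\quad G_2=\sigma+2Z.$$
Then $K,G,G_1,G_2$ are positive integers, $mn=\mu-x_0$, and
\begin{align}
K(x_0+r^2)&=G(\sigma+X)^2,\label{eqr}\\
K(x_0+s^2)&=G_1(\sigma-Y)^2,\label{eqs}\\
K(x_0+t^2)&=G_2(\sigma-Z)^2,\label{eqt}\\
K(m-n)^2&=GG_1G_2.\label{eqd}
\end{align}
Also, $K=B-3G$, where $B=2(1-\rho)^2V$.
\end{lemma}
\begin{proof}
Equation (\ref{flex}) gives $mn=\mu-x_0$. From $\sigma^3-3mn\sigma=2\ell(x_0)=2XYZ-2\lambda mn$ we get
$$Kmn=2XYZ-\sigma^3.$$
For $z\in\{X,-Y,-Z\}$ we have $\lambda z^2=XYZ-z^3$ by (\ref{cubic}), so
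$$K(z^2-mn)=\sigma^3-3\sigma z^2-2z^3=(\sigma-2z)(\sigma+z)^2.$$
By (\ref{XYZ}) these are the equations (\ref{eqr})--(\ref{eqt}). Similarly,
$$K(\sigma^2-4mn)=\sigma^3+2\lambda\sigma^2-8XYZ,$$
which is (\ref{eqd}) by (\ref{cubic}) with $z=\sigma/2$.

We have $K+3G=2(U+V-2X)=B>0$. If $K\leq0$, then $G>0$ and $\sigma+X=G+3X>0$, contrary to (\ref{eqr}). So $K>0$, and now (\ref{eqr}) gives $G>0$. Finally, $G_2>G_1>G$.
\end{proof}

Unless we say otherwise, $m,n,\sigma,K,G,G_1,G_2$ will denote the numbers which Lemmas \ref{cubes} and \ref{lift} attach to the point $(x_0,y_0)=(0,rst)$.

\begin{proposition}\label{Ubound}
We have $U<r^2/36$.
\end{proposition}
\begin{proof}
Since $mn=\mu\equiv-1\pmod 8$, the number $\sigma$ is divisible by $8$. By Lemma \ref{parity} so is $G$, and therefore $G\geq8$. From (\ref{eqr}) and $K<2V$ we get
$$72UV\leq 9GX^2<G(G+3X)^2=Kr^2<2Vr^2.\qedhere$$
\end{proof}

\section{Explicit criteria}

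We return to a Diophantine triple $a<b<c$. If its curve has a point of order $3$, then by Proposition \ref{coprime} all results of Section \ref{system} apply. The regular case is Ad\v zaga's theorem \cite{adzaga}, and we include a short proof for completeness.

\begin{lemma}\label{regular}
If $E$ has a rational point of order $3$, then the triple is not regular. In particular, $d\geq1$ and $c>4ab$.
\end{lemma}
\begin{proof}
The function
$$\psi(x)=\sqrt{\frac{x+r^2}{x+s^2}}+\sqrt{\frac{x+r^2}{x+t^2}}$$
is increasing for $x>-r^2$, and $\psi(\mu)=X/Y+X/Z=1$. Let $c=a+b+2r$. Then $\psi(-1)=(\sqrt a+\sqrt b)/\sqrt c<1$. Also $s=a+r$ and $t=b+r$, so $rs+rt=st+1$ and $\psi(0)>1$. This gives $-1<\mu<0$, which is impossible for an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{largec}]
Suppose that there is a point of order $3$. The left hand sides in (\ref{differences}) are $a(c-b)$ and $b(c-a)$, so
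$$\frac{a^4(c-b)^4}{b(c-a)}=\frac{(2+\rho)^4}{1+2\rho}\,U^6<27U^6<\frac{r^{12}}{432^3}.$$
Here we used Proposition \ref{Ubound} and the fact that $(2+\rho)^4/(1+2\rho)$ is increasing on $[0,1]$. By Lemma \ref{regular} we have $c-b>3c/4$. Since $U\geq4$, we also have $r^2>144$, hence $r^2\leq\frac{145}{144}ab$. It follows that
$$c^3<\Big(\frac43\Big)^4\Big(\frac{145}{144}\Big)^6\frac{a^2b^7}{432^3}<\frac{3.3\,a^2b^7}{432^3}<\frac{a^2b^7}{290^3}.$$
This contradicts the assumption, and Lemma \ref{twogroups} finishes the proof.
\end{proof}

\begin{corollary}\label{pairs}
If $b\leq a+2\sqrt a$ or $1.1a\leq b\leq4a$, then $E(\Q)_{\rm tors}\cong\Z/2\Z\times\Z/2\Z$ for every Diophantine triple $a<b<c$. In particular, this holds for $\{a,b\}=\{k-1,k+1\}$ and for the Fibonacci pairs $\{a,b\}=\{F_{2k},F_{2k+2}\}$.
\end{corollary}
\begin{proof}
In both cases $b\leq4a$. Suppose that there is a point of order $3$. Lemmas \ref{classical} and \ref{regular} and Theorem \ref{largec} give
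$$1\leq d<\frac{c}{4ab}<\frac{4^{1/3}b}{1160}<\frac b{700}<a.$$
Since $b\leq4ad$, Lemma \ref{classical} shows that the triple $d<a<b$ is regular, i.e.\ $b-a=d+2\sqrt{ad+1}$. Hence $b-a>2\sqrt a$, and also $b-a\leq d+2\sqrt{bd}<b/11$, i.e.\ $b<1.1a$. This contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gcdcrit}]
Suppose that there is a point $T$ of order $3$, and consider the point $P=(-1,abc)$ on $\mathcal E$. We have $\mu\neq-1$, because $r^2-1$ is not a square. The tangent at $P$ has slope $(a+b+c)/2$, and so the first coordinate $x_2$ of $2P$ satisfies
$$x_2+r^2=\frac{(c-a-b)^2}{4},\quad x_2+s^2=\frac{(c+a-b)^2}{4},\quad x_2+t^2=\frac{(c+b-a)^2}{4}.$$
Let $g$ be the greatest common divisor from the statement, and let $r_1<s_1<t_1$ be the three quotients, which are positive and pairwise coprime. The map
$$(x,y)\mapsto\big((2/g)^2(x-x_2),\,(2/g)^3y\big)$$
is an isomorphism from $\mathcal E$ to the curve $y^2=(x+r_1^2)(x+s_1^2)(x+t_1^2)$. It sends $2P$ to $(0,\pm r_1s_1t_1)$, and it takes the tangent at $T$ to the tangent at the image of $T$. So it multiplies the function $y-\ell(x)$ by the cube $(2/g)^3$. By Lemmas \ref{parity} and \ref{cubes}, applied to the new curve, we have $x_2\neq\mu$, and the value of $y-\ell(x)$ at $2P$ is a cube. The group $\Q^*/\Q^{*3}$ has no element of order $2$, so by Lemma \ref{hom} the values at $P$ and $-P$ are also cubes.

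Therefore Lemma \ref{lift} applies to both $(0,rst)$ and $P$. It gives integers $G,G'$ in the interval $(0,B/3)$ such that
$$\varphi(G)=r^2,\qquad\varphi(G')=r^2-1,\qquad\text{where }\ \varphi(z)=\frac{z(z+3X)^2}{B-3z}.$$
On this interval $\varphi'(z)>9X^2/B>9U/2>1$. Hence $0<G-G'<1$, a contradiction.
\end{proof}

\section{Three auxiliary integers}

In this section the curve induced by $a<b<c$ has a point of order $3$. All constants implied by $\ll$, $\asymp$ and $O$ are absolute and effectively computable.

By Lemma \ref{regular} we have $c>4b$, so (\ref{differences}) gives $s^2\asymp\rho X^2$ and $t\asymp X/\rho$. Since $a/b\asymp s^2/t^2$, and since $\alpha\asymp s/r$ by (\ref{alpha}), we get
\begin{equation}\label{sizes}
b\asymp a\rho^{-3},\qquad r^2\asymp a^2\rho^{-3},\qquad c\asymp b\alpha^2.
\end{equation}
The integers $a$ and $a\alpha$ are very close to the numbers
$$A=\frac{rs}{t}\asymp a,\qquad C=\frac{r^2+s^2}{2t}\asymp a\alpha\asymp\rho^2X.$$
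Indeed, $A-a=\alpha/t$. From $(rs-\alpha)^2=a^2t^2=(r^2-1)(s^2-1)+a^2$ we get $r^2+s^2=2a\alpha t+a^2+\alpha^2+1$, i.e.
$$C=a\alpha+\theta,\qquad\theta=\frac{a^2+\alpha^2+1}{2t}.$$
Now $\alpha/t\ll A/r^2$ and $\theta/C\ll a^2\alpha^2/s^2\ll a^2/r^2$, so by (\ref{sizes})
\begin{equation}\label{close}
0<A-a\ll\rho^3A,\qquad 0<\theta\ll\rho^3C.
\end{equation}

Our first auxiliary integer is
$$F=2\Delta-U+a\alpha,\qquad\text{where }\ \Delta=Z-t.$$
We also put $F_0=F+\theta=2\Delta-U+C$.

\begin{lemma}\label{Flemma}
We have
\begin{equation}\label{Fid}
4tF_0=3U^2-(2\Delta-U)^2.
\end{equation}
Moreover, $F_0\ll\rho C$ and $a\alpha\rho\gg1$.
\end{lemma}
\begin{proof}
We have $2t\Delta+\Delta^2=\mu=UV-r^2$, $t=V+X-\Delta$ and $s^2=r^2+U^2+2UX$. Therefore
$$2tF_0=4t\Delta-2tU+r^2+s^2=U^2+2U\Delta-2\Delta^2,$$
which is (\ref{Fid}). Since $|\mu|\leq\max\{X^2,r^2\}\ll X^2$, we have $|\Delta|\leq|\mu|/t\ll U$. Hence $F_0\ll U^2/t\ll\rho C$, and by (\ref{close}) also $F\ll\rho C\ll a\alpha\rho$.

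It remains to show that $F\neq0$. If $F=0$, then $F_0=\theta$ and $2\Delta-U=-a\alpha$, so (\ref{Fid}) becomes
$$(a^2+2)(\alpha^2+2)=3U^2+2.$$
But the left hand side is congruent to $0$ or $1$ modulo $3$.
\end{proof}

The other two auxiliary integers come from Lemma \ref{lift}. By (\ref{eqr})--(\ref{eqt}), the quotients $G/K$, $G_1/K$ and $G_2/K$ are squares of rational numbers. Hence
$$H=|m-n|-\sqrt{GG_1},\qquad J=4r-3\sqrt{GG_2}+3\sqrt{GK}$$
are integers. To estimate them we put
$$\eta=\frac GX,\qquad k=(1-\rho)^2-\frac32\rho\eta,\qquad\omega=\sqrt{\frac{G_2}{K}}.$$
Then $\sigma=(2+\eta)X$ and
\begin{equation}\label{KG}
K=\frac{2k}{\rho}X,\qquad G_1=(4+2\rho+\eta)X,\qquad G_2=\frac{2+4\rho+\rho\eta}{\rho}X.
\end{equation}
In particular $0<k<1$, and (\ref{eqr}) reads
\begin{equation}\label{rformula}
r^2=\frac{\rho\eta(3+\eta)^2}{2k}X^2.
\end{equation}
Together with Lemma \ref{Flemma}, this gives
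\begin{equation}\label{eta}
0<\eta\ll r^2/s^2\ll\alpha^{-2}\ll a^2\rho^2.
\end{equation}

For the rest of the section we assume that
\begin{equation}\label{small}
a^2\rho\leq\varepsilon,
\end{equation}
where $\varepsilon>0$ is a sufficiently small absolute constant. The implied constants will not depend on $\varepsilon$. Then $\rho\leq\varepsilon$, and $\eta\ll\varepsilon\rho$ by (\ref{eta}).

\begin{lemma}\label{expansions}
Define $f,h,j,q$ by
$$F_0=\rho fC,\qquad H=hA/\rho,\qquad J=jr,\qquad A^2=\rho^3qr^2.$$
Then
\begin{align*}
f&=\tfrac34\big(1-\tfrac12\rho-\tfrac1{12}\rho^2-\tfrac92\eta\big)+O(\rho^3+\rho\eta),\\
h&=\tfrac43\big(1+\tfrac34\rho-\tfrac12\rho^2-\tfrac56\eta\big)+O(\rho^3+\rho\eta),\\
j&=5\rho-2\rho^2+\tfrac94\rho^3-\tfrac23\eta+O(\rho^4+\rho\eta),\\
q&=2-3\rho+6\rho^2+O(\rho^3+\eta).
\end{align*}
\end{lemma}
\begin{proof}
Taking square roots in (\ref{eqr})--(\ref{eqd}) we get
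$$r=\sqrt{G/K}\,(3+\eta)X,\qquad s=\sqrt{G_1/K}\,(1-\rho+\eta)X,\qquad t=\tau X/\rho,$$
where $\tau=\omega(1-\rho-\rho\eta)$, and
$$H=\sqrt{GG_1}\,(\omega-1),\qquad J=4r-3\sqrt{GK}\,(\omega-1).$$
By (\ref{KG}) we have $\omega^2-1=\rho(4-\rho+2\eta)/k$. Substituting, we obtain the exact formulas
\begin{align*}
h&=\frac{2\omega}{\omega+1}\cdot\frac{(4-\rho+2\eta)(1-\rho-\rho\eta)}{(3+\eta)(1-\rho+\eta)},\\
j&=4-\frac{2}{\omega+1}\cdot\frac{3(4-\rho+2\eta)}{3+\eta},\\
q&=\frac{(4+2\rho+\eta)(1-\rho+\eta)^2}{(2+4\rho+\rho\eta)(1-\rho-\rho\eta)^2}.
\end{align*}
Here $\omega$ is an analytic function of $(\rho,\eta)$ near the origin. It equals $1$ for $\rho=0$, and it equals $\sqrt{1+2\rho}/(1-\rho)$ for $\eta=0$. Hence
$$\frac2{\omega+1}=2-\frac{2\omega}{\omega+1}=1-\rho+\tfrac14\rho^2-\tfrac12\rho^3+O(\rho^4+\rho\eta).$$
As $\eta^2\ll\rho\eta$, the expansions of $h$, $j$ and $q$ follow.

By (\ref{differences}) and (\ref{rformula}) we have $tC=\rho wX^2$, where
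$$w=1+\frac\rho2+\frac{\eta(3+\eta)^2}{2k}=1+\tfrac12\rho+\tfrac92\eta+O(\rho\eta).$$
So $C=\rho^2wX/\tau$, with $\tau=1+O(\rho)$. We insert $2\Delta-U=-(1-\rho f)C$ in (\ref{Fid}) and divide by $U^2=\rho^2X^2$. Since $f\ll1$ by Lemma \ref{Flemma}, this gives
$$4wf=3-\rho^2(w/\tau)^2(1-\rho f)^2=3-\rho^2+O(\rho^3),$$
and the expansion of $f$ follows.
\end{proof}

Now we define the integers
$$\Phi_1=3a^2\alpha+aF-3FH,\qquad \Phi_2=75aH-8J^2-5a^2.$$
Their coefficients are chosen so that the leading terms cancel. In each of them the two main remaining terms have the same sign, which will show that it is not zero.

\begin{lemma}\label{Phi1}
We have $0<\Phi_1\ll a^2\alpha\rho^2+a^2\alpha^{-1}$.
\end{lemma}
\begin{proof}
Using $a\alpha=C-\theta$ and $F=F_0-\theta$, we can write
$$\Phi_1=AC(3+\rho f-3fh)-(A-a)(3C+F_0)+\theta(3H-4a).$$
By Lemma \ref{expansions} we have $fh=1+\frac14\rho-\frac{23}{24}\rho^2-\frac{16}3\eta+O(\rho^3+\rho\eta)$, so
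$$3+\rho f-3fh=\tfrac52\rho^2+16\eta+O(\rho^3+\rho\eta).$$
By (\ref{close}), the second term of $\Phi_1$ is $O(\rho^3AC)$. Since $H\asymp A/\rho$, the third term is positive and $O(\rho^2AC)$. So for small $\varepsilon$ we have
$$0<\Phi_1\ll AC(\rho^2+\eta),$$
and it remains to use $AC\asymp a^2\alpha$ and (\ref{eta}).
\end{proof}

\begin{lemma}\label{Phi2}
We have $0<\Phi_2\ll a^2\rho+a^2(\alpha\rho)^{-2}$.
\end{lemma}
\begin{proof}
By (\ref{close}), replacing $a$ with $A$ changes $\Phi_2$ by $O(\rho^2A^2)=O(\rho^5r^2)$. Hence
$$\Phi_2/r^2=75\rho^2qh-8j^2-5\rho^3q+O(\rho^5).$$
By Lemma \ref{expansions}, up to errors $O(\rho^5+\rho^2\eta+\eta^2)$ we have
\begin{align*}
75\rho^2qh&=200\rho^2-150\rho^3+275\rho^4,\\
8j^2&=200\rho^2-160\rho^3+212\rho^4-\tfrac{160}3\rho\eta,\\
5\rho^3q&=10\rho^3-15\rho^4.
\end{align*}
Since $\rho\leq\varepsilon$ and $\eta\ll\varepsilon\rho$, we get
$$\Phi_2/r^2=78\rho^4+\tfrac{160}3\rho\eta+O\big(\varepsilon(\rho^4+\rho\eta)\big).$$
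So for small $\varepsilon$ we have $0<\Phi_2\ll r^2(\rho^4+\rho\eta)$, and the statement follows from (\ref{sizes}) and (\ref{eta}).
\end{proof}

\section{Triples with a given smallest element}

\begin{proof}[Proof of Theorem \ref{main}]
We keep the notation of the previous section and separate two cases, according to whether (\ref{small}) holds.

\textbf{Case I:} $a^2\rho\leq\varepsilon$. The integers $\Phi_1$ and $\Phi_2$ are positive, so both are at least $1$. By Lemma \ref{Phi2},
$$1\ll\varepsilon+a^2(\alpha\rho)^{-2},$$
which for small $\varepsilon$ gives $\alpha\ll a/\rho$. By Lemma \ref{Flemma} we also have $\alpha^{-1}\ll a\rho$. Inserting both bounds in Lemma \ref{Phi1}, we get
$$1\ll a^2\alpha\rho^2+a^2\alpha^{-1}\ll a^3\rho.$$
Hence $\rho^{-1}\ll a^3$ and $\alpha\ll a^4$. Now (\ref{sizes}) gives $b\ll a^{10}$ and $c\ll a^{18}$.

\textbf{Case II:} $a^2\rho>\varepsilon$, where $\varepsilon$ is the absolute constant fixed in Case I. Then $b\ll a^7$ by (\ref{sizes}), and Theorem \ref{largec} gives $c\ll a^{2/3}b^{7/3}\ll a^{17}$.

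This proves the two inequalities. If such a triple contains a given integer $N$, then $a\leq N$ and so $c<\kappa N^{18}$. The last statement of the theorem now follows from Lemma \ref{twogroups}, since the torsion group of each of these finitely many curves can be computed.
\end{proof}

\end{document}
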